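\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\QBF}{\mathrm{QBF}}
\newcommand{\init}{\mathit{init}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Height}{\mathrm{Height}}
\newcommand{\True}{\mathrm{True}}
\newcommand{\proofCase}[1]{\par\smallskip\noindent\textsc{#1.}\ }

\title{Automatic structures come in every possible complexity}
\author{Claude}
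\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first-order theory of an automatic structure can be decided by translating formulas into finite automata, at the price of one exponential for each alternation of quantifiers. This price is unavoidable in the worst case. Many individual structures are much easier, however, and only particular complexities have been known to occur.

We determine all complexities that occur, up to polynomial-time many-one equivalence, both for the full theory and for every fixed number of quantifier blocks. The upper bound given by the automata construction is the only restriction: if the theory of an arbitrary structure obeys this bound, then it is equivalent to the theory of an automatic forest. In particular, there are automatic structures whose theories are complete for $j$-\textsc{ExpTime} and for $j$-\textsc{ExpSpace}, for every $j\ge1$, and others whose theories are neither elementary nor \textsc{Tower}-hard.

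The construction also gives an automatic structure with a \textsc{PSpace}-complete theory whose formulas require automata of non-elementary size in every presentation. Finally, no non-trivial property of the complexity of the theory can be decided from a presentation.
\end{abstract}

\section{Introduction}

Finite automata provide one of the few general methods for deciding logical theories. A structure is automatic~\cite{Hod82,KN95,BG00} if its elements can be written as words in such a way that synchronous automata recognise its universe and its relations. Every first-order formula can then be compiled into an automaton. Existential quantifiers are cheap, but every alternation of quantifiers calls for a complementation, and hence for an exponential. Sentences with $k$ quantifier blocks are thus decided in $(k-1)$-fold exponential space, and arbitrary sentences within a tower of exponentials of linear height.

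In the worst case, nothing better is possible. There are automatic structures with non-elementary theories~\cite{Sto74,BG00}, and Kuske showed that the bound for $k$ blocks is tight for every $k$~\cite{Kus09}; see~\cite{KKP26} for recent work on the infinity and modulo-counting quantifiers. Haase and Piórkowski~\cite{HP26} proved that the difficulty is present in a single universal quantifier. Applied to a non-deterministic finite automaton (NFA), it can force doubly exponentially many states, and non-emptiness of the result is \textsc{ExpSpace}-complete.

A user of the method, however, works in one fixed structure, and fixed structures differ widely. Presburger arithmetic is complete for a class between doubly exponential time and space~\cite{Ber80}, and its $\exists^*\forall^*$ fragment is \textsc{NExpTime}-complete~\cite{Haa14}. Existential Büchi arithmetic is NP-complete~\cite{GHW19}. Automatic structures of bounded degree have theories in 2-\textsc{ExpSpace}, and this bound is attained~\cite{KL11}. In the work closest to ours, Abu Zaid, Kuske and Lindner~\cite{AKL18} answered a question of Durand-Gasselin by giving, for each $h$, an automatic forest whose theory is complete for alternating $h$-fold exponential time with polynomially many alternations. In some of the easy cases, the automata construction adapts to the structure by itself: the minimal automata are at most triply exponential for Presburger arithmetic~\cite{Kla08} and for structures of bounded degree~\cite{DH12}. Haase and Piórkowski close their paper by asking for a systematic understanding of when the blow-up can be avoided.

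Three general questions lie behind these examples. Which complexities can the theory of an automatic structure have? Does an easy theory always come with small automata, at least in a well-chosen presentation? Can the easy structures be recognised from their automata? This paper answers all three.

Our main result is that a decision problem is polynomial-time equivalent to the theory of an automatic structure if and only if it meets two necessary conditions. It must be decidable within a tower of polynomial height, and it must be closed under alternating polynomial time. The second condition holds for the theory of every structure, automatic or not. So being automatic implies nothing about the complexity of a theory beyond the tower bound. For instance, the theory of the real field has no automatic model~\cite{KNRS07}, but it is elementary~\cite{Col75}, and therefore equivalent to the theory of an automatic structure. We prove a corresponding characterisation for every fixed number of quantifier blocks. In the $\exists^*\forall^*$ case, the possible complexities are exactly those of the $\Sigma_2^p$-hard problems in \textsc{ExpSpace} that are closed under non-deterministic conjunctive reductions. These results are similar in spirit to the non-dichotomy theorems of Bodirsky and Grohe for constraint satisfaction~\cite{BoG08}.

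The other two questions have negative answers. Each possible complexity is attained by a structure whose automata are, in every presentation, essentially as large as the general upper bound allows. In particular, any procedure that builds the automata of subformulas may need non-elementary time on a theory that is in \textsc{PSpace}. Moreover, an analogue of Rice's theorem holds for the complexity of automatic structures.

The difficult part is to make a structure hard for a given language \emph{and for nothing more}. The usual lower bound proofs let formulas inspect whole computations, and the theory then becomes hard for an entire complexity class. We let formulas see only the tree of a game that verifies the computation, and we pad this tree until the isomorphism type of each subtree reveals only its sequence of quantifiers and its winner. For trees of fixed height, padding of this kind was used by Kuske, Liu and Lohrey to study isomorphism problems~\cite{KLL13}. We need unbounded height within one structure, and there a position cannot simply carry the tuple of all earlier positions. We therefore design games whose moves a finite automaton can undo, and which use no more alternations than the upper bound permits.

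\section{Preliminaries}

\subsection{Automatic structures}

All structures have a finite relational signature and at least two elements. Formulas are built from atoms, including equalities, with $\land,\lor,\neg,\exists,\forall$. Throughout, $k$ ranges over $\{1,2,3,\dots\}\cup\{\omega\}$. For finite $k$, a \emph{$\Sigma_k$ formula} is a prenex formula with $k$ alternating, possibly empty, quantifier blocks, the first of which is existential. The $\Pi_k$ formulas are defined dually, and $\Sigma_0=\Pi_0$ means quantifier-free. Every formula counts as a $\Sigma_\omega$ formula. We write $\Th_k(\fA)$ for the set of $\Sigma_k$ sentences true in $\fA$, so that $\Th_\omega(\fA)$ is the full theory.

The \emph{convolution} of a tuple of words is obtained by writing them on parallel tracks and padding the shorter ones on the right. A relation on words is \emph{automatic} if the convolutions of its tuples form a regular language. An \emph{automatic presentation} of $\fA$ is a bijection between a regular language and the universe of $\fA$ under which all relations of $\fA$ are automatic. A structure is \emph{automatic} if it has such a presentation.

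Let $\exp_0(n)=n$, $\exp_{j+1}(n)=2^{\exp_j(n)}$ and $\exp_\omega(n)=\exp_n(1)$. Define
\[
 \cC_k=\textsc{Space}\big(\exp_{k-1}(n^{O(1)})\big)\quad(k<\omega),
 \qquad
 \cC_\omega=\textsc{Space}\big(\exp_\omega(n^{O(1)})\big).
\]
Thus $\cC_1=\textsc{PSpace}$ and $\cC_2=\textsc{ExpSpace}$. In the definition of $\cC_\omega$, space can be replaced by time.

\begin{fact}[see \cite{BG00,Kus09}]\label{fact:upper}
For every automatic structure $\fA$, we have $\Th_k(\fA)\in\cC_k$. In a fixed presentation, the relation defined by a $\Sigma_k$ formula of length $n$ is recognised by an NFA with $\exp_k(O(n))$ states.
\end{fact}

A \emph{forest} is a countable structure $(V,E,P_0,P_1)$ in which $(V,E)$ is a disjoint union of rooted trees, its \emph{components}, with edges directed from parents to children. The \emph{labels} $P_0,P_1$ are sets of leaves. A \emph{subtree} always consists of a node and all its descendants.

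\subsection{Closed languages}

Languages are subsets of $\{0,1\}^*$, and formulas are encoded in binary. We write $\le$ for polynomial-time many-one reducibility, $\equiv$ for the induced equivalence, and $<$ for its strict part. Let $A\oplus A'=0A\cup1A'$. By $\QBF_k$ we denote the set of true quantified Boolean $\Sigma_k$ sentences. It is complete for $\Sigma_k^p$ if $k$ is finite, and for \textsc{PSpace} if $k=\omega$~\cite{Sto76}.

\begin{defi}
Let $A$ be a language. The class $\Cl_k(A)$ is defined as follows.
\begin{itemize}
\item For finite $k$, a language $K$ is in $\Cl_k(A)$ if there is a non-deterministic polynomial-time machine that outputs a list of words on each run, such that $w\in K$ if and only if some run on $w$ outputs only members of $A\oplus\QBF_k$.
\item A language $K$ is in $\Cl_\omega(A)$ if there are a polynomial $p$ and a predicate $R$, decidable in polynomial time with oracle $A$, such that
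\[
 w\in K\iff \exists b_1\,\forall b_2\,\exists b_3\cdots\, R(w,b_1\cdots b_{p(|w|)}),
\]
where the $b_i$ range over bits.
\end{itemize}
A language $L$ is \emph{$k$-closed} if $K\le L$ for all $K\in\Cl_k(L)$.
\end{defi}

For finite $k$, this says that $L$ is $\Sigma_k^p$-hard and closed under the non-deterministic conjunctive reductions of~\cite{LLS75}. For $k=\omega$, it says that $L$ is closed under alternating polynomial time. Each class $\Cl_k(A)$ is closed downwards under $\le$, and $A\le A'$ implies $\Cl_k(A)\subseteq\Cl_k(A')$. Hence being $k$-closed is invariant under $\equiv$. The language $\QBF_k$ is $k$-closed and reduces to every $k$-closed language.

In Sections~\ref{sec:closed} to~\ref{sec:upper} we prove the following two theorems.

\begin{thm}\label{thm:main}
For every $k\in\{1,2,\dots\}\cup\{\omega\}$ and every language $L$, the following are equivalent:
\begin{enumerate}
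\item[(a)] $L\equiv\Th_k(\fA)$ for some automatic structure $\fA$;
\item[(b)] $L\in\cC_k$, and $L\equiv\Th_k(\fB)$ for some structure $\fB$;
\item[(c)] $L\in\cC_k$, and $L$ is $k$-closed.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:size}
The structure in \textup{(a)} can be chosen to be a forest with the following property. There are $\Sigma_k$ formulas $\varphi_n(x,y)$ of length polynomial in $n$ such that, in every automatic presentation of $\fA$, every NFA for $\varphi_n$ has $\Omega(\exp_k(n))$ states.
\end{thm}

\section{Every theory is closed}\label{sec:closed}

We begin with the necessary condition. It combines Stockmeyer's observation that equality can simulate Boolean quantifiers~\cite{Sto76} with a partial truth definition of a standard kind.

\begin{prop}\label{prop:closed}
For every structure $\fB$, the language $\Th_k(\fB)$ is $k$-closed.
\end{prop}

\begin{proof}
Represent a bit by two variables $x,x'$, its value being the truth value of $x=x'$. Boolean quantifiers then become first-order quantifiers of the same type, so $\QBF_k\le\Th_k(\fB)$. Any polynomial-time predicate of bits can be expressed in polynomial size by quantifying over the gate values of a circuit. This can be done existentially or universally, as we please.

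Given $n$, we construct in time polynomial in $n$ a $\Sigma_k$ formula $\True_n(\bar y)$. Its bits $\bar y$ encode a word of length at most $n$, and it states that this word belongs to $\Th_k(\fB)$. Every $\Sigma_k$ sentence of length at most $n$ can be rewritten in polynomial time to have the fixed prefix $\exists\bar x_1\forall\bar x_2\cdots Q\bar x_j$, with $n$ variables in each block. Here $j=k$ if $k$ is finite, and $j=n+1$ otherwise. As the signature is finite, there are only polynomially many atoms $\alpha_1,\dots,\alpha_s$ in these variables. The value of the matrix is a polynomial-time function $C$ of $\bar y$ and of the values of the atoms; we let $C$ be false if $\bar y$ does not encode a $\Sigma_k$ sentence. Put
\[
 \True_n(\bar y)=\exists\bar x_1\,\forall\bar x_2\cdots Q\bar x_j\; C(\bar y,\alpha_1,\dots,\alpha_s),
\]
where $C$ is expressed with quantifiers of type $Q$.

Now let $K\in\Cl_k(\Th_k(\fB))$, let $w$ be an input, and let $n$ bound the lengths of the queries on $w$. If $k$ is finite, we may assume that all queries go to $\Th_k(\fB)$, and that all lists have the same length. Then $w\in K$ is expressed by existentially quantifying a run and its output $\bar y_1,\bar y_2,\dots$, and asserting $\bigwedge_i\True_n(\bar y_i)$. This has a $\Sigma_k$ prenex form. If $k=\omega$, we first quantify the bits $b_1,b_2,\dots$. We then existentially quantify an accepting run of the machine for $R$, with its queries $\bar y_i$ and their answers, and assert that the $i$th answer is positive exactly when $\True_n(\bar y_i)$ holds.
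\end{proof}

\section{Every language in $\cC_k$ is encoded by an automatic forest}\label{sec:construction}

\subsection{The reduction}

The converse direction rests on the following statement.

\begin{prop}\label{prop:main}
For every $A\in\cC_k$ there is an automatic forest $\fF$ such that
\[
 A\le\Th_k(\fF)\qquad\text{and}\qquad\Th_k(\fF)\in\Cl_k(A).
\]
A presentation of $\fF$ can be computed from a machine for $A$ and the polynomial in its space bound.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fact~\ref{fact:upper} gives (a)$\Rightarrow$(b), Proposition~\ref{prop:closed} gives (b)$\Rightarrow$(c), and Proposition~\ref{prop:main} with $A=L$ gives (c)$\Rightarrow$(a).
\end{proof}

Fix $k$ and $A\in\cC_k$ until the end of Section~\ref{sec:upper}. We first describe $\fF$ up to isomorphism. The description involves a polynomial $p$ and an even constant $c\ge2$, with $c>k$ if $k$ is finite. Both are chosen in Section~\ref{sec:games}.

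\paragraph{The encoded function.}
Let $M$ be a deterministic one-tape machine that decides $A\oplus\{0,1\}^*$ within a space bound allowed by $\cC_k$, and let $t(w)$ be its running time on $w$. By letting $M$ run a counter first, we ensure that
\begin{equation}\label{eq:slow}
 t(w)\ge\exp_k(|w|).
\end{equation}
Let $\hat w$ be the image of $w$ under $0\mapsto01$, $1\mapsto10$. A \emph{name} of $w$ is a word $z=\hat w\,11\,0^j$ with $j\ge p(|w|)$. Put $g(z)=2^{t(w)+1}$ for such $z$, and $g(z)=0$ if $z$ is not a name. Let $B$ be the set of names of words accepted by $M$, and define
\[
 f(z)=\begin{cases}g(z)&\text{if }z\in B,\\0&\text{otherwise.}\end{cases}
\]
The number $\min(g(z),m)$ can be computed in time polynomial in $|z|+m$, by running $M$ for $m$ steps.

\paragraph{Trees for truth values.}
A \emph{schedule} is a word over $\{\exists,\forall\}$, and its \emph{blocks} are its maximal runs of equal letters. The \emph{neutral values} of the two quantifiers are $e(\exists)=0$ and $e(\forall)=1$. For a schedule $\pi$ and a bit $b$, we define a tree $T_\pi^b$ of \emph{value} $b$:
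\begin{itemize}
\item $T_\varepsilon^b$ is a single node with label $P_b$;
\item $T_{Q\rho}^b$ has, directly below its root, infinitely many copies of $T_\rho^{e(Q)}$ and infinitely many copies of $T_\rho^b$.
\end{itemize}
All leaves of $T_\pi^b$ have depth $|\pi|$. The value of $T_{Q\rho}^b$ is the disjunction (if $Q=\exists$) or the conjunction (if $Q=\forall$) of the values directly below its root. We call $T_{Q\rho}^b$ \emph{pure} if $b=e(Q)$, and \emph{mixed} otherwise. The pure tree is a substructure of the mixed one, with the same root.

\begin{exa}
The tree $T_{\forall\exists}^1$ is pure. Each child of its root has infinitely many leaves with either label. The mixed tree $T_{\forall\exists}^0$ has in addition infinitely many children all of whose leaves are labelled $P_0$.
\end{exa}

\paragraph{The forest.}
For $n\ge1$ and $\ell=cn+1$, let
\[
 \pi_n=\begin{cases}
 \exists^\ell&\text{if }k=1,\\
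 \forall^\ell\exists^\ell\forall^\ell\cdots\ \text{ with $k-1$ blocks}&\text{if }2\le k<\omega,\\
 \forall\exists\forall\cdots\exists\forall\ \text{ of length $\ell$}&\text{if }k=\omega.
 \end{cases}
\]
The length of $\pi_n$ determines $n$ and is not divisible by $c$. Let $S$ be the set of all suffixes of the $\pi_n$. All $\pi_n$ with $cn\ge h$ have the same suffix of length $h$, which we denote by $\sigma_h$.

For $z=z_0\cdots z_{n-1}\in\{0,1\}^+$ and $s\in\N$, let $R_z^s$ be the tree that has directly below its root
\begin{itemize}
\item infinitely many copies of $T_{\sigma_{cj}}^{z_j}$ for each $j<n$;
\item infinitely many copies of $T_{\pi_n}^0$, and exactly $s$ copies of $T_{\pi_n}^1$.
\end{itemize}
The children in the first item spell out $z$. Those in the second item are called \emph{special}. The forest $\fF$ consists of infinitely many copies of each of the trees
\[
 R_z^{f(z)}\quad(z\in\{0,1\}^+)\qquad\text{and}\qquad T_\pi^b\quad(\pi\in S,\ b\in\{0,1\}).
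\]
Note that every subtree of $\fF$ is isomorphic to a component of $\fF$.

We prove the next three lemmas in Sections~\ref{sec:presentation}, \ref{sec:reading} and~\ref{sec:upper}, respectively.

\begin{lem}\label{lem:automatic}
One can compute $p$, $c$ and an automatic presentation of the resulting forest $\fF$.
\end{lem}

\begin{lem}\label{lem:reading}
Given a name $z$, one can compute in polynomial time a $\Sigma_k$ formula $\psi_z(x,y)$ which holds in $\fF$ exactly when $x$ is the root of a copy of $R_z^{f(z)}$ and $y$ is a special child of $x$ of value~$1$.
\end{lem}

\begin{lem}\label{lem:upper}
$\Th_k(\fF)\in\Cl_k(A)$.
\end{lem}

They imply Proposition~\ref{prop:main}, because $w\in A$ if and only if $\fF\models\exists x\exists y\,\psi_z$, where $z$ is the shortest name of $0w$.

\subsection{Computations as injective games}\label{sec:games}

Call a binary relation \emph{injective} if every element has at most one predecessor.

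\begin{defi}
An \emph{injective game} consists of
\begin{itemize}
\item a regular set of configurations, partitioned into four regular sets: those owned by $\exists$, those owned by $\forall$, the accepting ones and the rejecting ones;
\item finitely many injective automatic relations $\to_\tau$ on configurations;
\item an injective automatic function $\init$ that maps each pair $(z,u)\in\{0,1\}^+\times\Gamma^*$ to a configuration, where $\Gamma$ is a non-empty finite alphabet.
\end{itemize}
In a move, the owner of the current configuration picks a successor under some $\to_\tau$. Play stops at accepting and rejecting configurations, and $\exists$ wins at the accepting ones. The game is \emph{on schedule} if every maximal play from every $\init(z,u)$ stops in this way, and the sequence of owners of its moves is a subsequence of $\pi_{|z|}$.
\end{defi}

\begin{lem}\label{lem:game}
One can compute $p$, $c$ and an injective game that is on schedule, such that for every $z$ there are exactly $f(z)$ words $u$ for which $\exists$ wins from $\init(z,u)$.
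\end{lem}

\begin{proof}
The transitions of an alternating multi-tape Turing machine are injective automatic relations. To see this, write the state, each tape without trailing blanks, and each head position in unary on separate tracks. A transition specifies the old state, the overwritten symbols and the head moves, so it can be undone. We may also give the machine a \emph{device}: further tracks, on which it can test regular properties and apply injective automatic relations. The word $u$ will be stored in a device, since it is far too long to be read.

\proofCase{Certificates}
We use nested counters in the manner of Stockmeyer~\cite{Sto74}. Let $w$ be an input of $M$, and let $q$ be a polynomial with $q(|w|)>|w|+1$. Put $d=k-1$ if $k$ is finite, and $d=q(|w|)$ otherwise. Let $N_j=\exp_j(q(|w|))$. We choose $q$ so that $M$ uses at most $N_d$ tape cells.

Each letter has a level $j\le d$ and is either a \emph{content} or a \emph{separator}. The contents of level $d$ are the symbols of configurations of $M$, and the other contents are bits. There are two interchangeable separators of level $d$, and one separator of each lower level. Define:
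\begin{itemize}
\item a \emph{$0$-cell} is a content of level $0$;
\item a \emph{$j$-cell}, for $j\ge1$, is a content of level $j$ followed by a $(j-1)$-row;
\item a \emph{$j$-row} is a non-empty sequence of $j$-cells followed by a separator of level $j$.
\end{itemize}
Whether a word is a non-empty sequence of $d$-rows depends only on its first letter, its last letter and its pairs of adjacent letters. The \emph{index} of a cell is its position in its row, counted from $0$. For $j\ge1$, the \emph{address} of a $j$-cell is the number whose binary digits, least significant first, are the contents of the cells of its $(j-1)$-row. A $j$-row is \emph{proper} if it has $N_j$ cells and, when $j\ge1$, each of them has a proper $(j-1)$-row and an address equal to its index.

A \emph{certificate} for $w$ is a sequence of proper $d$-rows that hold the successive configurations of an accepting run of $M$ on $w$. Only the separators of level $d$ can be chosen freely. So there are $2^{t(w)+1}$ certificates if $M$ accepts $w$, and none otherwise. We show how a machine with a device checks whether $u$ is a certificate, in a number of moves polynomial in $|w|$.

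\proofCase{Case $k=1$}
Here $d=0$, and there are no addresses. The machine receives $u$ on an ordinary tape, where it checks the first row. Its device initially holds $(u,u)$ and has the single operation $(u,v)\mapsto(u,\#v)$. After $N_0+1$ applications, the second track displays $u$ shifted by one row. It is now a regular property of the two tracks that separators are aligned, that each row follows from the preceding one by a step of $M$, and that $u$ ends with a complete accepting row. All moves are owned by $\exists$.

\proofCase{Case $2\le k<\omega$}
Write $u$ between two end markers. We describe a debate of $d$ rounds, played alternately and starting with $\forall$. In each round, the player states polynomially many bits and points to polynomially many positions of $u$. A polynomial-time referee then decides the winner. The referee knows $w$, the stated bits, the order of the chosen positions, the letters at these positions, and the set of letters occurring in each gap between neighbouring chosen positions or end markers.

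In the first round, $\forall$ must raise one of the following objections.
\begin{enumerate}
\item The word is not a non-empty sequence of $d$-rows, or some $0$-row does not have $N_0$ cells.
\item In some $j$-row with $j\ge1$, the first address has a digit $1$, or the last address has a digit $0$, or an address other than the last has no digit $0$.
\item Two consecutive cells of a $j$-row contain $(j-1)$-cells $x$ and $y$, respectively, \emph{of equal index}, whose contents violate the rule for adding one. This rule says that they differ exactly when all cells before $x$ in its row have content $1$.
\item The first $d$-row does not hold the initial configuration, the last one is not accepting, or an earlier one is halting.
\item Two consecutive $d$-rows contain cells $x$ and $y$, respectively, \emph{of equal index}, and the content of $y$ is not the one that $M$ determines from $x$ and its neighbours.
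\end{enumerate}
Apart from the equality of indices, each objection is established by pointing to $O(N_0)$ positions and observing which letters occur at and between them. For example, two contents of level $j$ begin consecutive cells of a row exactly when no letter of level $j$ lies between them. So the referee can check these parts.

A claim that two $i$-cells have equal index is settled as follows. If $i\le1$, the claimant also points to all positions of the two relevant $0$-rows, and the referee compares the indices (for $i=0$) or the addresses (for $i=1$). If $i\ge2$, the opponent must use the next round to point to one $(i-1)$-cell in each of the two cells, with different contents, and to claim that these have equal index. The first player to fail a check loses, and a player whose objection or claim is completely verified wins. Any remaining rounds are ignored. Since $i\le d$, the $d$ rounds suffice.

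By induction on $i$, if all rows of level at most $i$ are proper, then the claimant wins exactly when the claim is true. If $u$ is a certificate, then no objection is true, and so $\exists$ wins. Suppose that $u$ is not a certificate and that objection~1 does not apply. If some row is not proper, take the least level $j$ of such a row. Then objection~2 or~3 is true at level $j$, and any claim it involves concerns level $j-1$. If all rows are proper, objection~4 or~5 is true. In each case $\forall$ wins.

It remains to implement the debate. The device holds $u$, a set of marked positions that includes the end markers, and a cursor on one of the marks. Initially only the end markers are marked. The machine can test the letter under the cursor and the set of letters between the cursor and the next mark. It can move the cursor to the next or the previous mark. It can also \emph{probe}: the player in control marks any position between the cursor and the next mark, and the cursor moves there. These operations are automatic, and they are injective. In particular, a probe is undone by erasing the mark under the cursor and moving to the previous mark.

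To point to a position, a player moves the cursor rightwards from the left end to a mark of their choice, and then probes or stays. The machine keeps the rank of each chosen position among the marks on a work tape. After the last round, it sweeps over the marks and runs the referee. Deterministic moves are assigned to the player of the current round. There are polynomially many moves, and their owners form at most $d=k-1$ blocks, starting with $\forall$.

\proofCase{Case $k=\omega$}
We use the same debate and device, but the number of letters now depends on $w$. Encode each letter by a delimiter followed by a binary word of a fixed length $O(\log d)$. Player $\forall$ may additionally object that $u$ is not a concatenation of codes, by pointing to a short factor, and wins at once if this is so. Pointing to a letter now means pointing to all positions of its code.

The referee no longer sees which encoded letters occur in a gap, so we add two rounds. First $\exists$ lists these letters for every gap and points to one occurrence of each. Then $\forall$ wins if he points to an occurrence of an omitted letter. Otherwise the referee uses the lists. Only the correct lists pass both tests, so the winner of the debate is unchanged.

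\proofCase{Padding}
Let $p(x)=ax^a+a$ bound the number of moves used above on inputs $w$ of length $x$. The final machine receives $z$ on a tape. It rejects unless $z$ is a name of some $w$, and otherwise checks whether $u$ is a certificate for $w$. Testing for a name takes $O(|z|)$ moves: count to $p(|w|)$ with nested unary counters, and stop early if the padding runs out. We assign these moves to $\exists$ if $k=1$, and to $\forall$ otherwise. Every play now has $O(|z|)$ moves. Choose $c$ so that it has at most $c|z|/2$ moves. Its sequence of owners is then a subsequence of $\pi_{|z|}$. All choices in this proof are effective.
\end{proof}

\subsection{Construction of the automatic presentation}\label{sec:presentation}

We turn the game into a forest by keeping a log of the transitions taken, as in Bennett's reversible simulation~\cite{Ben73}. Injectivity ensures that one letter per move is enough to recover the parent of a node.

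\begin{proof}[Proof of Lemma~\ref{lem:automatic}]
Take the game of Lemma~\ref{lem:game}. There are two sorts of nodes:
\begin{itemize}
\item \emph{start nodes} $(z,0^i)$, with $z\in\{0,1\}^+$ and $i\in\N$;
\item \emph{game nodes} $(\pi,\gamma,a,\lambda)$, where $\pi\in S$, $\gamma$ is any configuration, $a\in\{0,1,*\}$, and the \emph{log} $\lambda$ is any word over the finite alphabet used below.
\end{itemize}
A flag $a\ne*$ overrides the game and forces the value $a$. For every $i\in\N$, a game node $(Q\rho,\gamma,a,\lambda)$ has the children
\begin{align*}
 &(\rho,\ \gamma,\ e(Q),\ \lambda\,[Q,a,\mathrm{neutral}]\,0^i)&&\text{always},\\
 &(\rho,\ \gamma',\ *,\ \lambda\,[Q,a,\tau]\,0^i)&&\text{if $a=*$, $Q$ owns $\gamma$, and $\gamma\to_\tau\gamma'$},\\
 &(\rho,\ \gamma,\ a,\ \lambda\,[Q,a,\mathrm{wait}]\,0^i)&&\text{if $a\neq*$ or $Q$ does not own $\gamma$}.
\end{align*}
Here each bracket is a single letter. A start node $(z,0^i)$ with $|z|=n$ has the children
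\begin{align*}
 &(\sigma_{cj},\ \init(z,\varepsilon),\ z_j,\ 0^i\,{\diamond}\,0^{i'})&&\text{for $j<n$ and $i'\in\N$},\\
 &(\pi_n,\ \init(z,u),\ *,\ 0^i)&&\text{for $u\in\Gamma^*$}.
\end{align*}
A node $(\varepsilon,\gamma,a,\lambda)$ is labelled $P_1$ if $a=1$, or if $a=*$ and $\gamma$ is accepting. Otherwise it is labelled $P_0$.

\proofCase{The structure is automatic}
A schedule in $S$ is determined by its length if $k=\omega$, and by the lengths of its boundedly many blocks otherwise. Store each such length $h$ on its own track as $\lfloor h/c\rfloor$ in unary, together with $h\bmod c$. In this encoding $S$ is regular, and reading and deleting the first letter are automatic. So are the map $z\mapsto\pi_{|z|}$ and the relation between $z$ and the pairs $(\sigma_{cj},z_j)$. Encode nodes as convolutions of their entries. Each rule above is then a finite union of conjunctions of automatic conditions.

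\proofCase{It is a forest}
Consider the last non-zero letter in the log of a game node. If it is a bracket, it determines the schedule, flag and log of any parent. It also determines the parent's configuration, since $\to_\tau$ is injective. If it is $\diamond$ or does not exist, any parent is a start node. That node is determined by the log and the configuration, since $\init$ is injective. So every node has at most one parent. Logs get shorter along game nodes towards the top, so every node has finitely many ancestors.

\proofCase{It is isomorphic to $\fF$}
By induction on $|\pi|$, the subtree at any game node $(\pi,\gamma,a,\lambda)$ is isomorphic to some $T_\pi^b$, with $b=a$ if $a\ne*$. Indeed, for $\pi=Q\rho$ the neutral value occurs among the children, and each value that occurs does so infinitely often.

Suppose further that $a=*$, and that all plays from $\gamma$ stop with a sequence of owners that is a subsequence of $\pi$. Then $b=1$ exactly when $\exists$ wins from $\gamma$. This follows by the same induction: the assumption passes to the children with flag $*$, and the neutral children do not affect the value. By Lemma~\ref{lem:game}, the tree at $(z,0^i)$ is therefore $R_z^{f(z)}$.

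Every other component has a game node as its root, so it is some $T_\pi^b$ with $\pi\in S$. Each of these occurs infinitely often, because the nodes $(\pi,\gamma,b,0^i)$ with $b\in\{0,1\}$ have no parent.
\end{proof}

\subsection{Reading the language off the forest}\label{sec:reading}

\begin{proof}[Proof of Lemma~\ref{lem:reading}]
Let $\Height_h(y)$ be the existential formula stating that a path of length $h$ leads from $y$ down to a labelled node. Let $\Val_\varepsilon(y)=P_1(y)$, and
\[
 \Val_{\exists\rho}(y)=\exists y'\,\big(E(y,y')\land\Val_\rho(y')\big),\qquad
 \Val_{\forall\rho}(y)=\forall y'\,\big(\neg E(y,y')\lor\Val_\rho(y')\big).
\]
At the root of $T_\pi^b$, the formula $\Height_h$ says that $h=|\pi|$, and $\Val_\pi$ says that $b=1$. For a name $z$ of length $n$, let $\psi_z(x,y)$ be
\[
 E(x,y)\land\Height_{|\pi_n|}(y)\land\Val_{\pi_n}(y)\land
 \bigwedge_{j:\,z_j=1}\exists y_j\,\big(E(x,y_j)\land\Height_{cj}(y_j)\land\Val_{\sigma_{cj}}(y_j)\big).
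\]
For $k=1$, all quantifiers are existential. For finite $k\ge2$, the formula $\Val_{\pi_n}$ has a $\Pi_{k-1}$ prenex form, and each $\Val_{\sigma_{cj}}$ has at most one block. So $\psi_z$ has a $\Sigma_k$ prenex form.

The pairs described in the lemma satisfy $\psi_z$. Conversely, let $\psi_z(x,y)$ hold. Then $x$ has children of different heights, so it is the root of some $R_{z'}^{f(z')}$. The height of $y$ is not divisible by $c$. Hence $y$ is special, $|z'|=n$, and $y$ has value $1$. Thus $f(z')>0$, and $z'$ is a name. Moreover, $z'_j=1$ whenever $z_j=1$. Split both names into pairs of bits. A name has exactly one pair $11$, preceded by pairs $01$ and $10$ and followed by zeros. It follows that $z'=z$.
\end{proof}

\section{NFA of maximal size in every presentation}\label{sec:size}

The forest contains very large finite sets that are defined by short formulas with one parameter. Such sets force large automata, however the elements are encoded.

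\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\fF$ be the forest for $A=L$. Let $z$ be the shortest name of $1^n$, where $n\ge1$, and put $\varphi_n=\psi_z$. As $M$ accepts $1^n$, inequality~\eqref{eq:slow} gives $f(z)\ge2^{\exp_k(n)}$.

Take any automatic presentation of $\fF$, over an alphabet $\Delta$, and an NFA for $\varphi_n$ with $s$ states. It accepts some word of length less than $s$. So there is an $x$ with $|x|<s$ for which $Y=\{y:\varphi_n(x,y)\}$ is non-empty. By Lemma~\ref{lem:reading}, $|Y|=f(z)$. If some $y\in Y$ had length at least $|x|+s$, pumping beyond the end of $x$ would make $Y$ infinite. Hence $f(z)\le(|\Delta|+1)^{2s}$, and
\[
 s\ge\frac{\exp_k(n)}{2\log_2(|\Delta|+1)}.\qedhere
\]
\end{proof}

This matches Fact~\ref{fact:upper} up to a polynomial change in the length of the formula. For $k=\omega$ and $L=\QBF_\omega$, we obtain a \textsc{PSpace}-complete theory with non-elementary automata in every presentation. For $k=2$ and $L=\QBF_2$, we obtain a structure in which $\exists^*\forall^*$ formulas require doubly exponential NFA, although its $\exists^*\forall^*$ theory is no harder than that of a two-element set.

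\section{The theory of the forest is in $\Cl_k(A)$}\label{sec:upper}

We now prove Lemma~\ref{lem:upper}. A sentence is limited in two ways. It needs many alternations to determine the value of a tree whose schedule has many blocks, and it can only relate nodes that are not too far apart.

\subsection{Values are hidden by alternation}

That game trees separate the levels of quantifier alternation goes back to Chandra and Harel~\cite{CH82}. We need a version in terms of embeddings. An \emph{embedding} is an isomorphism onto an induced substructure. Embeddings between rooted trees are also required to preserve the root.

\begin{defi}
Every embedding is a \emph{$0$-embedding}. An embedding $\iota\colon X\to Y$ is a \emph{$(j+1)$-embedding} if for every finite $Z\subseteq X$ there is a $j$-embedding $\kappa\colon Y\to X$ such that $\kappa\circ\iota$ is the identity on $Z$.
\end{defi}

By induction, every $(j+1)$-embedding is a $j$-embedding, and composing a $j$-embedding with isomorphisms gives a $j$-embedding.

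\begin{lem}\label{lem:embeddings}
\leavevmode
\begin{enumerate}
\item[(i)] If $\iota\colon X\to Y$ is a $j$-embedding and $\theta$ is a $\Sigma_j$ or $\Pi_j$ formula, then $X\models\theta(\bar a)$ if and only if $Y\models\theta(\iota\bar a)$.
\item[(ii)] Let $Y$ arise from a tree or forest $X$ by replacing pairwise disjoint subtrees $X_v$ by trees $Y_v$. Then any $j$-embeddings $X_v\to Y_v$, extended by the identity, form a $j$-embedding $X\to Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts are clear for $j=0$. Let $j\ge1$.

For (i), it suffices to consider $\theta=\exists\bar y\,\theta'$ with $\theta'$ in $\Pi_{j-1}$. By induction, $\iota$ carries witnesses from $X$ to $Y$. A $(j-1)$-embedding $\kappa$ with $\kappa\iota\bar a=\bar a$ carries witnesses from $Y$ to $X$.

For (ii), let $Z\subseteq X$ be finite. For every $v$, choose a $(j-1)$-embedding $Y_v\to X_v$ that inverts the given embedding on $Z\cap X_v$. By induction, these combine to a $(j-1)$-embedding $Y\to X$, which is as required.
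\end{proof}

\begin{lem}\label{lem:hiding}
If $\pi$ has $j+1$ blocks, then the inclusion of the pure tree with schedule $\pi$ in the mixed one is a $j$-embedding.
\end{lem}

\begin{proof}
The case $j=0$ is clear. Otherwise write $\pi=Q^a\rho$, where $\rho$ has $j$ blocks and starts with the other quantifier. Let $X\subseteq Y$ be the pure and the mixed tree for $\pi$. In both, every node of depth less than $a$ has infinitely many children. All subtrees of $X$ at depth $a$ are copies of $T_\rho^{e(Q)}$, which is the \emph{mixed} tree for $\rho$.

Replace every pure subtree of $Y$ at depth $a$ by the mixed one, and call the result $Y'$. By induction and Lemma~\ref{lem:embeddings}(ii), there is a $(j-1)$-embedding $Y\to Y'$ that is the identity on $X$. Both $Y'$ and $X$ are now infinitely branching down to depth $a$, with a mixed subtree at every node of that depth. Given a finite $Z\subseteq X$, we match children level by level, keeping those whose subtrees meet $Z$ in place. This gives an isomorphism $Y'\to X$ that fixes $Z$. The composition $Y\to Y'\to X$ is the required $(j-1)$-embedding.
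\end{proof}

\begin{cor}\label{cor:hiding}
For finite $k$, the inclusion $R_z^0\to R_z^s$ is a $(k-1)$-embedding.
\end{cor}

\begin{proof}
This is clear for $k=1$. For $k\ge2$, the $s$ special subtrees of value $1$ are pure, and their schedule has $k-1$ blocks. Replacing them by mixed ones gives a $(k-2)$-embedding of $R_z^s$ that is the identity on $R_z^0$. Its target is isomorphic to $R_z^0$, by an isomorphism that fixes any prescribed finite subset of $R_z^0$.
\end{proof}

\subsection{Tall components can be removed}

The next lemma is Hanf's locality argument~\cite{Han65}, carried out one quantifier block at a time. Distances ignore the direction of edges. The \emph{$r$-neighbourhood} of a set of nodes is the substructure induced by the nodes at distance at most $r$ from it. An \emph{$r$-ball} is the $r$-neighbourhood of a single node, with that node distinguished.

\begin{lem}\label{lem:locality}
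Let $\varphi$ be a prenex sentence with blocks of $m_1,\dots,m_j$ quantifiers, and let $2r+1=\prod_i(2m_i+1)$. Let $X,Y$ be forests in each of which every component has infinitely many isomorphic copies. If $X$ and $Y$ have the same $r$-balls up to isomorphism, then they agree on $\varphi$.
\end{lem}

\begin{proof}
Put $r_j=0$ and $r_{i-1}=m_i(2r_i+1)+r_i$, so that $r_0=r$. Consider the Ehrenfeucht--Fraïssé game in which $m_i$ nodes are chosen in round $i$. Duplicator ensures that after round $i$ the correspondence of chosen nodes extends to an isomorphism of their $r_i$-neighbourhoods.

Suppose that Spoiler plays round $i$ in $X$. Link two chosen nodes of $X$, old or new, if their distance is at most $2r_i+1$. A new node that is connected by links to an old one has its $r_i$-ball inside the $r_{i-1}$-neighbourhood of the old nodes. Duplicator answers all such nodes using the current isomorphism. Each remaining class of linked nodes lies, with its $r_i$-neighbourhood, inside the $r_{i-1}$-ball around one of its members. Duplicator answers it in an isomorphic ball in an unused component of $Y$. On both sides, the $r_i$-neighbourhoods of the parts that were treated separately are disjoint and not joined by edges. So the isomorphisms combine.
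\end{proof}

From now on, let $\varphi$ be the input sentence, in prenex form and with $m\ge1$ quantifiers. Let $r$ be as in Lemma~\ref{lem:locality}, and put $H=2r+1$. Then $H\le3^m$, and $H\le(2m+1)^k$ if $k$ is finite. Let $\fF'$ consist of those components $R_z^{f(z)}$ and $T_\pi^b$ of $\fF$ for which $|z|\le H$ and $|\pi|\le H$, respectively.

\begin{lem}\label{lem:short}
$\fF\models\varphi$ if and only if $\fF'\models\varphi$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:locality}, it suffices to find every $r$-ball of $\fF$ in $\fF'$. Call the part of a tree at depth at most $2r$ its \emph{top}. Given a node $x$, let $y$ be its ancestor at distance $r$, or the root of its component if there is none. The $r$-ball around $x$ lies in the top of the subtree at $y$, and this subtree is isomorphic to a component of $\fF$. So it suffices to show that every component of $\fF$ has the same top as some component of $\fF'$.

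All trees $T_\pi^b$ with $|\pi|\ge H$ have the same top, namely the unlabelled infinitely branching tree of depth $2r$. Now let $|z|>H$, and let $z'$ be the prefix of $z$ of length $H$. The trees $R_z^{f(z)}$ and $R_{z'}^{f(z')}$ have the same subtrees for the first $H$ bits. In both, there are infinitely many further subtrees directly below the root, and all of them have height at least $H$. Hence their tops are isomorphic.
\end{proof}

\subsection{Evaluating the sentence}

Suppose that the components of a forest, and the subtrees directly below each of its nodes, are sorted into \emph{kinds}, so that trees of the same kind are isomorphic. Number the copies of each kind in each place by $0,1,2,\dots$. A node is then specified by its \emph{route}, the list of kinds and copy numbers that lead down to it. Let $D_i$ be the set of nodes whose routes have all copy numbers less than $m$, and at most $i$ of them non-zero.

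\begin{lem}\label{lem:routes}
The truth of $\varphi$ does not change if, for all $i$, its $i$th quantifier is restricted to $D_i$.
\end{lem}

\begin{proof}
Let $a_1\in D_1,\dots,a_{i-1}\in D_{i-1}$, and let $a$ be any node. It suffices to find an automorphism that fixes $a_1,\dots,a_{i-1}$ and moves $a$ into $D_i$. If $a$ lies on the path to some $a_j$, then $a\in D_i$ already. Otherwise, consider the first subtree on the way down to $a$ that contains no $a_j$. Exchange it with the least-numbered copy of its kind, in the same place, that contains no $a_j$. That copy has a number less than $i$. At each later step, exchange the current subtree with copy $0$ of its kind. The resulting route has at most $i$ non-zero copy numbers.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
By Lemma~\ref{lem:short}, we have to evaluate $\varphi$ in $\fF'$.

\proofCase{Case $k<\omega$}
For a set $B_0$ of words, let $\fF'[B_0]$ be defined like $\fF'$, but with components $R_z^{g(z)}$ for $z\in B_0$ and $R_z^0$ for $z\notin B_0$. Thus $\fF'=\fF'[B]$. If $B_0\subseteq B$, the inclusion $\fF'[B_0]\to\fF'$ is a $(k-1)$-embedding, by Corollary~\ref{cor:hiding} and Lemma~\ref{lem:embeddings}(ii). Write $\varphi=\exists\bar x\,\theta$ with $\theta$ in $\Pi_{k-1}$. Witnesses for $\bar x$ meet at most $m$ components. Hence Lemma~\ref{lem:embeddings}(i) gives
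\begin{equation}\label{eq:guess}
 \fF'\models\varphi\iff\fF'[B_0]\models\varphi\ \text{ for some }B_0\subseteq B\cap\{0,1\}^{\le H}\text{ with }|B_0|\le m.
\end{equation}

Given $\varphi$ and $B_0$, deciding $\fF'[B_0]\models\varphi$ is in $\Sigma_k^p$. Indeed, use the trees $R_z^s$ and $T_\pi^b$ as kinds. Since $H$ is polynomial in $m$, the routes of nodes in $D_m$ have polynomial size. Whether a route exists can be checked in polynomial time, using $\min(g(z),m)$ for $z\in B_0$. Equalities, edges and labels can be read off the routes. So, by Lemma~\ref{lem:routes}, we may quantify over routes, block by block.

The machine required by the definition of $\Cl_k(A)$ guesses a set $B_0$ of at most $m$ names of non-empty words, each name of length at most $H$. For each name of a word $0w$ in $B_0$, it outputs the query $w\in A$. The names of words $1w$ need no query. Finally, it outputs a query to $\QBF_k$ that expresses $\fF'[B_0]\models\varphi$. This is correct by~\eqref{eq:guess}.

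\proofCase{Case $k=\omega$}
Now $H$ may be exponential. Replace every pure subtree of $\fF'$ with schedule $\sigma_{m+1}$ by the mixed one, and call the result $\fF''$. This schedule has $m+1$ blocks, and $\varphi$ is in $\Sigma_m$ or $\Pi_m$. So $\fF'$ and $\fF''$ agree on $\varphi$, by Lemmas~\ref{lem:embeddings} and~\ref{lem:hiding}.

For $h>m$, the replacement turns $T_{\sigma_h}^0$ and $T_{\sigma_h}^1$ into the same tree $U_h$. For $h>m+1$, all subtrees directly below the root of $U_h$ are copies of $U_{h-1}$. The tree obtained from $R_z^{f(z)}$ depends only on $n=|z|$, on the first $\min(n,m+1)$ bits of $z$, and, if $|\pi_n|\le m$, on $f(z)$. In the last case these bits make up all of $z$. We can therefore use the following kinds in $\fF''$:
\begin{itemize}
\item for a component, either $n$ and these bits of $z$, or a height and a value;
\item below the root of a component of the first sort, an index $j<n$ or the tag ``special'', the latter together with a value if $|\pi_n|\le m$;
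\item below any other node of height at most $m+1$, a value;
\item below all remaining nodes, one single kind.
\end{itemize}
With numbers in binary, each kind takes $O(m)$ bits, and at most $m+3$ steps of a route offer a choice of kind. A node of $D_m$ is thus described in polynomial size by its depth, these choices, and its non-zero copy numbers with their depths.

Equalities, edges and labels can be decided in polynomial time from such descriptions. So can the validity of a description, except for one test. If the route passes through a special child of value $1$ with $|\pi_n|\le m$, its copy number must be less than $f(z)$. Here $z$ is known in full, so the test needs only $\min(g(z),m)$ and at most one query to $A$. By Lemma~\ref{lem:routes}, $\varphi$ is evaluated by quantifying over $m$ descriptions, followed by a polynomial-time computation with oracle $A$. Hence $\Th_\omega(\fF)\in\Cl_\omega(A)$.
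\end{proof}

This completes the proofs of Proposition~\ref{prop:main} and of Theorems~\ref{thm:main} and~\ref{thm:size}.

\section{Consequences for the classification of automatic structures}

\subsection{Complete and intermediate theories}

\begin{cor}
For every $j\ge1$, there are automatic structures whose theories are complete for $j$-\textsc{ExpTime} and for $j$-\textsc{ExpSpace}. For finite $k$, there are automatic structures whose $\Sigma_k$ theories are complete for any given one of the classes $\Sigma_j^p$ with $j\ge k$, \textsc{PSpace}, and $j$-\textsc{ExpTime}, $j$-\textsc{NExpTime}, $j$-\textsc{ExpSpace} with $1\le j<k$.
\end{cor}

\begin{proof}
Take $k=\omega$ for the first statement. Each listed class is contained in $\cC_k$, has a complete language $L$, and contains $\Cl_k(L)$. So $L$ is $k$-closed, and Theorem~\ref{thm:main} applies.
\end{proof}

There is also no gap between elementary and \textsc{Tower}-complete theories. Recall that \textsc{Tower} consists of the problems decidable within a tower of elementary height, and that hardness for it refers to elementary reductions~\cite{Sch16}.

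\begin{cor}
Some automatic structure has a theory that is neither elementary nor \textsc{Tower}-hard.
\end{cor}

\begin{proof}
Let $\log^*n$ be the least $j$ with $\exp_\omega(j)\ge n$. The function $\exp_\omega(2\log^*n)$ is space-constructible and outgrows every $\exp_j(n)$. By the space hierarchy theorem, some non-elementary language $A$ is decidable in this much space. Apply Proposition~\ref{prop:main} to $A$ with $k=\omega$. The resulting theory is not elementary. It lies in $\Cl_\omega(A)$, and hence is decidable in space $\exp_\omega(2\log^*n+O(1))$. A bound of this form is preserved by elementary reductions. By the hierarchy theorem again, it does not hold for all of \textsc{Tower}.
\end{proof}

In fact, the possible complexities are dense. The proof uses Ladner's delayed diagonalisation~\cite{Lad75}.

\begin{cor}\label{cor:dense}
If $\fA_0,\fA_1$ are automatic and $\Th_k(\fA_0)<\Th_k(\fA_1)$, then there is an automatic $\fA$ with $\Th_k(\fA_0)<\Th_k(\fA)<\Th_k(\fA_1)$.
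\end{cor}

\begin{proof}
Put $L_i=\Th_k(\fA_i)$. We run a process in stages $0,1,2,\dots$ and let
\[
 A=\{w\in L_1:\text{after $|w|$ steps the process is in an odd stage}\}.
\]
Then $A\le L_1$. The process can itself decide whether $w\in A$ once it has run for $|w|$ steps. Stage $2i$ searches for an input on which the $i$th clocked procedure for a member of $\Cl_k(L_0\oplus A)$ disagrees with $L_1$. Stage $2i+1$ searches for an input on which the $i$th polynomial-time function fails to reduce $A$ to $L_0$.

If an even stage never ends, then $A$ is finite and $L_1\in\Cl_k(L_0)$. If an odd stage never ends, then $A$ differs finitely from $L_1$ and $A\le L_0$. Either would give $L_1\le L_0$. So all stages end, and we have $A\not\le L_0$ and $L_1\notin\Cl_k(L_0\oplus A)$. Since $L_1$ is $k$-closed, the forest that Proposition~\ref{prop:main} gives for $L_0\oplus A$ is as required.
\end{proof}

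\subsection{The complexity of the theory is undecidable}

\begin{thm}\label{thm:rice}
\leavevmode
\begin{enumerate}
\item[(i)] Consider a property of languages that is invariant under $\equiv$ and holds of $\Th_k(\fA)$ for some but not all automatic $\fA$. It is undecidable, given an automatic presentation of $\fA$, whether $\Th_k(\fA)$ has this property.
\item[(ii)] Deciding from an automatic presentation whether the theory is elementary is $\Sigma_2^0$-complete. It remains hard under the promise that the theory is in \textsc{PSpace} or non-elementary.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), choose an automatic $\fA$ such that the property distinguishes $L=\Th_k(\fA)$ from $\QBF_k$. Given a Turing machine $N$, let $A$ be the set of $w\in L$ such that $N$ halts on the empty input within $|w|$ steps. Compute a presentation of the forest $\fF$ for $A$. If $N$ does not halt, then $A=\emptyset$ and $\Th_k(\fF)\equiv\QBF_k$. If $N$ halts, then $A$ differs finitely from $L$, and $\Th_k(\fF)\equiv L$.

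For (ii), a theory is elementary if and only if some machine with an elementary clock agrees with the automata-based decision procedure on all sentences. This is a $\Sigma_2^0$ condition. For hardness, we reduce from the $\Sigma_2^0$-complete problem of whether a given recursively enumerable set $W$ is finite. Fix a non-elementary $L_1\in\cC_\omega$, and define $A$ from a process as in Corollary~\ref{cor:dense}. This time, stage $2i$ waits until $i$ elements of $W$ have appeared. Stage $2i+1$ searches for an input on which $A$ disagrees with the $i$th machine with an elementary clock. Every odd stage ends, since otherwise $L_1$ would be elementary.

If $W$ is finite, the process stays in an even stage. Then $A$ is finite, and the theory of its forest lies in $\Cl_\omega(A)=\textsc{PSpace}$. If $W$ is infinite, all stages end. Then $A$ is non-elementary, and so is the theory of its forest.
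\end{proof}

\section{Conclusion}

We have characterised the complexities of the theories of automatic structures, and of their fragments with a fixed number of quantifier blocks. Within the upper bounds given by the automata construction, automatic structures are as varied as arbitrary structures. Their automata can exhibit the full blow-up in every presentation even when the theory is as easy as possible. Theorem~\ref{thm:rice} also limits the search for tractability conditions proposed in~\cite{HP26}: any decidable condition on presentations that guarantees an elementary theory must fail for some presentation whose theory is in \textsc{PSpace}.

Our forests have nodes of infinite degree, and the presentation does not make the ancestor relation available. It would be interesting to know which complexities occur for automatic structures of bounded degree, for automatic linear orders and for automatic groups. We have also treated each number of quantifier blocks separately. We leave open which sequences of complexities can be realised by $\Th_1(\fA),\Th_2(\fA),\dots$ for a single automatic structure $\fA$.

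\end{document}
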